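\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\I}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity for truncated Laplacians]{Local and fractional truncated Laplacians:\\ tilted reflections, optimal regularity\\ and principal eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the regularity problem for the truncated Laplacians and their fractional versions. For any number $k$ of active directions, solutions with bounded right-hand side are locally Lipschitz in the second order case, and locally $C^{0,2s-1}$ when the order $2s$ is larger than one. If $k$ is smaller than the dimension these exponents are optimal, and for $s\leq\frac12$ there is no universal modulus of continuity.\\
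We deduce estimates up to the boundary, the existence of principal eigenfunctions for every $k$, and a sharp Liouville theorem. The same argument gives an interior gradient estimate for concave rotation invariant Hessian equations which requires only a bound on the right-hand side.
\end{abstract}

\maketitle

\section{Introduction}

For a uniformly elliptic equation, a bound on the right-hand side controls the modulus of continuity of bounded solutions, and much of the existence and spectral theory rests on the resulting compactness. When the operator is allowed to ignore some directions, this may fail completely. Let $\lambda_1(X)\leq\ldots\leq\lambda_N(X)$ denote the eigenvalues of a symmetric matrix $X$. Then every smooth function of one variable solves $\lambda_2(D^2u)=0$ in $\R^3$. In this paper we determine what happens for the truncated Laplacians
$$
\PP_k^-(D^2u)=\sum_{i=1}^k\lambda_i(D^2u),\qquad \PP_k^+(D^2u)=\sum_{i=N-k+1}^N\lambda_i(D^2u),
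$$
and for their nonlocal counterparts. Throughout, $N\geq2$ and $1\leq k\leq N$.

The nonlocal operators are those of Birindelli-Galise-Topp \cite{BGT}. For $s\in(0,1)$ and $\xi\in\R^N$, set
\begin{equation}\label{linear}
\I_\xi u(x)=C_s\int_0^{+\infty}\frac{\Delta(u,x,\tau\xi)}{\tau^{1+2s}}\,d\tau,\qquad \Delta(u,x,h)=u(x+h)+u(x-h)-2u(x),
\end{equation}
where $C_s>0$ is the constant of the fractional Laplacian on the line. Then $\I_k^+u$ and $\I_k^-u$ are the supremum and the infimum of $\sum_{i=1}^k\I_{\xi_i}u$ over all orthonormal sets $\{\xi_1,\ldots,\xi_k\}$. Similarly, $\JJ_k^\pm u(x)$ are the supremum and the infimum, over the $k$-planes through $x$, of the $k$-dimensional operator $-(-\Delta)^s$ applied at $x$ to the restriction of $u$. Both families approach $\PP_k^\pm$ as $s\to1^-$.

The operators $\PP_k^\pm$ appear in the works of Harvey-Lawson \cite{HL}, Caffarelli-Li-Nirenberg \cite{CLN} and Blanc-Rossi \cite{BR}, among others. Their regularity theory with bounded right-hand side has been confined to $k=1$, apart from the Laplacian. In that case Birindelli-Galise-Ishii \cite{BGI,BGI3} proved Lipschitz estimates and deduced the existence of a principal eigenfunction. Birindelli-Galise-Schiera \cite{BGSc} obtained the corresponding results for $\I_1^+$ when $s>\frac12$. For $2\leq k<N$ both questions were left open, although eigenfunctions are known in special domains, see \cite{BGI2,BDL}.

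More is known for operators containing \emph{both} extreme directions. For $\sum_ia_i\lambda_i(D^2u)$ with $a_1>0$ and $a_N>0$, H\"older estimates are due to Ferrari-Vitolo \cite{FV}, Ferrari-Galise \cite{FG} and Blanc-Han-Parviainen-Ruosteenoja \cite{BHPR}, and Vitolo \cite{V} proved a Lipschitz estimate under an additional condition at infinity. Birindelli-Galise-Sire \cite{BGSi} proved a H\"older estimate for $\I_1^-+\I_1^+$ when $s$ exceeds some $s_0\in(\frac12,1)$. They also record that, if one of the two extreme directions is missing, H\"older regularity is an open problem in the local as well as in the nonlocal setting.

\medskip

We solve this problem for the three families above. For every $k$, solutions of $\PP_k^\pm(D^2u)=f$ in $B_1$ satisfy
\begin{equation}\label{intro}
\|Du\|_{L^\infty(B_{1/2})}\leq C(N)\Big(\osc_{B_1}u+\|f\|_{L^\infty(B_1)}\Big).
\end{equation}
More generally, such an estimate holds for $\sum_ia_i\lambda_i(D^2u)$, with $a_i\geq0$, if and only if $a_1+a_N>0$, see Corollary \ref{corP}. For $\I_k^\pm$ and $\JJ_k^\pm$, Theorem \ref{teoNL} gives an interior $C^{0,2s-1}$ estimate for every $k$ and every $s>\frac12$. It also covers the operator of \cite{BGSi} in this whole range.

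When $k<N$ these results cannot be improved. The exponents $1$ and $2s-1$ are optimal, and for $s\leq\frac12$ continuous solutions of the homogeneous equation may have an arbitrarily bad modulus of continuity (Proposition \ref{sharp}).

In uniformly convex domains the estimates extend to the boundary (Theorem \ref{global}). This yields a positive principal eigenfunction of $\PP_k^+$, and of $\I_k^+$ when $s>\frac12$, for every $k$ (Theorem \ref{eigen}).

The second order argument also applies to the Hessian equations of Caffarelli-Nirenberg-Spruck \cite{CNS}. By Corollary \ref{corH}, admissible solutions of $\sigma_k^{1/k}(D^2u)=f$ or of $(\sigma_k/\sigma_l)^{1/(k-l)}(D^2u)=f$, for instance, satisfy \eqref{intro} for any bounded $f\geq0$. The classical interior gradient estimates of Trudinger \cite{Tr} and Chou-Wang \cite{CW} involve the Lipschitz norm of $f$, while for bounded data the potential estimates of Labutin \cite{Lab} give H\"older continuity. We have not found \eqref{intro} in the literature for this class.

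\medskip

The idea we take from \cite{BGT} is the following. On a radial function, $\I_\xi$ depends on the direction only through its angle with the radius, and convexity of the profile tells which angle is extremal. In \cite{BGT} this produces fundamental solutions and Liouville theorems. We apply it instead in the variable $z=x-y$ of the doubling method of Ishii-Lions \cite{IL}, whose nonlocal form is found in \cite{BCI,BCCI}.

A classical way to compare the equation at $x$ and at $y$ is to reflect the directions across $z^\perp$, as in the coupling of Lindvall-Rogers \cite{LR}; see \cite{PP} for its analytic version. For truncated Laplacians this may give nothing, because all the active directions can lie in the mirror. Our remedy is to tilt the mirror by a small angle $\varepsilon$. The difference $z$ then moves along a single line, with intensity at least of order $\varepsilon^{2s}$, whatever the active directions are. This line misses the origin, and the price is given exactly by
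$$
\I_\theta\big(|\cdot|^{2s-1}\big)(z)=c_s\,\frac{(1-\langle\theta,\hat z\rangle^2)^s}{|z|},\qquad \hat z=\frac z{|z|},\quad|\theta|=1.
$$
If $\varepsilon$ is a suitable power of $|z|$, a lower order correction of the fundamental solution absorbs this error. This is why the optimal exponent is reached.

\medskip

Section \ref{secpre} fixes the setting and gives a boundary barrier. Section \ref{secrep} contains the radial computations. The interior estimates are proved in Section \ref{secNL} for $s<1$ and in Section \ref{secL} for second order operators. Section \ref{secapp} is devoted to the applications, and the Appendix to an inequality for concave functions of the eigenvalues.

\section{Preliminaries and boundary barriers}\label{secpre}

To treat all orders together, for $s=1$ we set $\I_\xi u(x)=\langle D^2u(x)\xi,\xi\rangle$. The vector $\xi$ need not have unit length, and for all $s\in(0,1]$
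\begin{equation}\label{hom}
\I_{t\xi}u=|t|^{2s}\,\I_\xi u\qquad\forall t\in\R.
\end{equation}
We always write
$$
\gamma=2s-1,\qquad \|u\|_*=\sup_{x\in\R^N}\frac{|u(x)|}{(1+|x|)^s},\qquad [u]_{\gamma,D}=\sup_{x,y\in D,\ x\neq y}\frac{|u(x)-u(y)|}{|x-y|^\gamma}.
$$

A nonempty family $\mathcal A$ of Borel probability measures on $\Sp$ is called \emph{invariant} if the image $S_\#\nu$ belongs to $\mathcal A$ for all $\nu\in\mathcal A$ and $S\in O(N)$. Let
$$
\M^+_{\mathcal A}u(x)=\sup_{\nu\in\mathcal A}\int_{\Sp}\I_\xi u(x)\,d\nu(\xi),\qquad \M^-_{\mathcal A}u(x)=\inf_{\nu\in\mathcal A}\int_{\Sp}\I_\xi u(x)\,d\nu(\xi).
$$
We consider the operators
\begin{equation}\label{class}
\F=\vartheta\,\M^+_{\mathcal A}+(1-\vartheta)\,\M^-_{\mathcal B},\qquad\vartheta\in[0,1],\quad\mathcal A,\mathcal B\ \text{invariant}.
\end{equation}
No nondegeneracy is required of the measures. The choice $\nu=\frac1k\sum_{i=1}^k\delta_{\xi_i}$, with $\{\xi_i\}$ orthonormal, gives $\frac1k\I_k^\pm$ if $s<1$ and $\frac1k\PP_k^\pm$ if $s=1$. By polar coordinates, the uniform measures on the unit spheres of the $k$-dimensional subspaces give a positive multiple of $\JJ_k^\pm$. The operator $\frac12(\I_1^-+\I_1^+)$ is of the form \eqref{class} too.

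For $s=1$ viscosity solutions are understood as in \cite{CIL}. For $s<1$ we use the usual notion, see \cite{BI,BGT}.

\begin{defi}
Let $\Omega$ be open and let $u:\R^N\to\R$ be Borel, upper semicontinuous in $\Omega$, with $\|u\|_*<+\infty$. We say that $\F u\geq f$ in $\Omega$ if, whenever $\overline B_\delta(x)\subset\Omega$ and $\varphi\in C^2(\overline B_\delta(x))$ touches $u$ from above at $x$, one has $\F\varphi^u(x)\geq f(x)$. Here $\varphi^u=\varphi$ in $B_\delta(x)$ and $\varphi^u=u$ elsewhere. Supersolutions are defined symmetrically.
\end{defi}

We write $|\F u|\leq\Lambda$ in $\Omega$ if $u$ is continuous in $\Omega$ and satisfies both $\F u\geq-\Lambda$ and $\F u\leq\Lambda$. This is the case, with $\Lambda=\|f\|_\infty$, for every solution of $\F u=f$. We shall use the standard stability of bounded, uniformly continuous solutions under uniform convergence of the solutions in $\R^N$ and of the continuous right-hand sides.

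A bounded convex open set $\Omega$ is \emph{uniformly convex}, with radius $R$, if each point of $\partial\Omega$ lies on the boundary of a ball of radius $R$ containing $\Omega$. Then $\Omega$ is the intersection of these balls. We set $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$. The next barrier is standard, compare \cite{BGI,BGSc}.

\begin{lema}\label{barrier}
Let $s\in(0,1]$ and let $\Omega$ be uniformly convex with radius $R$. If $u\in C(\R^N)$ vanishes outside $\Omega$ and $|\F u|\leq\Lambda$ in $\Omega$, then $|u|\leq C(s,R)\,\Lambda\,d^s$ in $\R^N$.
\end{lema}

\begin{proof}
Let $\Omega\subset B_R(y)$ and $w(x)=(R^2-|x-y|^2)_+^s$. On a line meeting the ball, $w$ has the form $(\varrho^2-t^2)_+^s$. By Getoor's formula \cite{Get}, which is trivial for $s=1$, there is $b_s>0$ such that $\I_\xi w=-b_s$ in $B_R(y)$ for all $\xi\in\Sp$. Hence $\F w=-b_s$ in $\Omega$.

Let $M>\Lambda/b_s$. A positive maximum of $u-Mw$ would be attained in $\Omega$, and testing there would give $-\Lambda\leq-Mb_s$. Thus $u\leq\Lambda w/b_s$, and in the same way $-u\leq\Lambda w/b_s$. Given $x\in\Omega$, choose the ball associated with a boundary point nearest to $x$. Then $w(x)\leq(2Rd(x))^s$.
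\end{proof}

The following two results are needed only for the eigenvalue problem. They are proved in \cite{BGI} for $\F=\PP_k^+$ and in \cite{BGSc} for $\F=\I_k^+$, for all $k$. Let $\Omega$ be uniformly convex and $f\in C(\overline\Omega)$.
\begin{itemize}
\item[(D1)] There is $u\in C(\R^N)$ such that $\F u=f$ in $\Omega$ and $u=0$ outside $\Omega$.
\item[(D2)] Let $u$ and $v$ be bounded, and respectively upper and lower semicontinuous in $\overline\Omega$. If $\F u\geq f\geq\F v$ in $\Omega$ and $u\leq0\leq v$ outside $\Omega$, then $u\leq v$.
\end{itemize}

\section{Representation formula along tilted directions}\label{secrep}

For $r>0$ let
$$
\Gamma(r)=\frac{r^\gamma-1}{\gamma}\quad\text{if }s\neq\frac12,\qquad\Gamma(r)=\ln r\quad\text{if }s=\frac12.
$$
Up to constants, this is the fundamental solution of the fractional Laplacian on the line. We first evaluate $\I_\theta$ on $\Gamma(|z|)$ for an arbitrary direction $\theta$. The result is a form of the classical conformal identity for the function $(1+t^2)^{(2s-1)/2}$; we include a proof.

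\begin{lema}\label{rep}
Let $s\in(0,1]$. There is $A_s>0$ such that, for all $z\neq0$ and $\theta\in\Sp$,
\begin{equation}\label{formula}
\I_\theta\big(\Gamma(|\cdot|)\big)(z)=A_s\,\frac{\left(1-\langle\theta,\hat z\rangle^2\right)^s}{|z|}.
\end{equation}
\end{lema}

\begin{proof}
For $s=1$ this is the formula for the Hessian of $|z|$. Let $s<1$, so that $|\gamma|<1$. We have
\begin{equation}\label{cocycle}
\Gamma(r\varrho)=r^\gamma\,\Gamma(\varrho)+\Gamma(r)\qquad\forall r,\varrho>0.
\end{equation}
Hence both sides of \eqref{formula} are homogeneous of degree $-1$, and we may take $|z|=1$. We may also assume $a:=\langle\theta,z\rangle\geq0$. Put $\varepsilon=\sqrt{1-a^2}$.

Observe that $|z+t^{-1}\theta|=|t|^{-1}\sqrt{(t+a)^2+\varepsilon^2}$ and $\Gamma(1)=0$. The substitution $\tau=1/t$ and \eqref{cocycle} give
\begin{align*}
\frac1{C_s}\,\I_\theta\big(\Gamma(|\cdot|)\big)(z)&=\lim_{T\to+\infty}\int_{|\tau|>1/T}\frac{\Gamma(|z+\tau\theta|)}{|\tau|^{2+\gamma}}\,d\tau\\
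&=\lim_{T\to+\infty}\int_{-T}^T\Big[\Gamma\big(\sqrt{(t+a)^2+\varepsilon^2}\,\big)-\Gamma(|t|)\Big]dt.
\end{align*}
In the last limit $\Gamma(|t|)$ can be replaced by $\Gamma(|t+a|)$, because
$$
\int_{-T}^T\big[\Gamma(|t+a|)-\Gamma(|t|)\big]dt=\int_0^a\big[\Gamma(T+t)-\Gamma(T-t)\big]dt=O(T^{\gamma-1}).
$$
After a translation and a dilation, the limit equals
$$
\varepsilon^{1+\gamma}\int_{\R}\Big[\Gamma\big(\sqrt{t^2+1}\,\big)-\Gamma(|t|)\Big]dt.
$$
The integrand is positive, locally integrable and $O(|t|^{\gamma-2})$ at infinity. Since $1+\gamma=2s$, the proof is complete.
\end{proof}

The second computation is contained in \cite[Theorem 3.4 and Lemma 3.6]{BGT}. We recall the argument.

\begin{lema}\label{power}
Let $s\in(\frac12,1]$ and $\beta\in(\gamma,2s)$. There is $B=B(s,\beta)>0$ such that
$$
\I_\theta\big(|\cdot|^\beta\big)(z)\geq B\,|z|^{\beta-2s}\qquad\forall z\neq0,\ \theta\in\Sp.
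$$
\end{lema}

\begin{proof}
If $s=1$, take $B=\beta(\beta-1)$. Let $s<1$ and, by homogeneity, $|z|=1$. Since $t\mapsto t^{\beta/2}$ is concave, the function
$$
a\mapsto(1+\tau^2+2a\tau)^{\beta/2}+(1+\tau^2-2a\tau)^{\beta/2}
$$
is even and concave in $[-1,1]$, so it is minimal at $a=1$. Therefore $\I_\theta(|\cdot|^\beta)(z)\geq\hat c(\beta)$, where
$$
\hat c(\alpha)=C_s\int_0^{+\infty}\frac{|1+\tau|^\alpha+|1-\tau|^\alpha-2}{\tau^{1+2s}}\,d\tau.
$$
The function $\hat c$ is strictly convex in $[0,2s)$. It vanishes at $0$ and, by Lemma \ref{rep} with $\theta=z$, at $\gamma$. Hence $\hat c(\beta)>0$.
\end{proof}

\subsection{The choice of the reflection}
Let $s\in(\frac12,1]$ and fix $\beta=\gamma+\frac14$. The function $\omega(r)=r^\gamma-r^\beta$ increases up to its maximum point $r_0=(\gamma/\beta)^4$. We set
\begin{equation}\label{phi}
\phi(z)=\omega\big(\min\{|z|,r_0\}\big).
\end{equation}
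Then $0\leq\phi(z)\leq\min\{1,|z|^\gamma\}$, and $\phi$ is radially nondecreasing and smooth for $0<|z|<r_0$. All our estimates follow from the next proposition.

\begin{prop}\label{key}
There are $c_0>0$ and $r_1\in(0,\frac18]$, with $r_1\leq\frac{r_0}2$, depending only on $N$ and $s$, with the following property. For every $z$ with $0<|z|\leq r_1$ and every probability measure $\nu$ on $\Sp$, there is a reflection $S\in O(N)$ such that
\begin{equation}\label{keyineq}
\int_{\Sp}\I_{\xi-S\xi}\,\phi(z)\,d\nu(\xi)\leq-c_0\,|z|^{-1/4}.
\end{equation}
\end{prop}

\begin{proof}
Put $r=|z|$ and define $\varepsilon>0$ by $\varepsilon^{2s}=r^{1/2}$. We take $r_1$ so small that $\varepsilon^2\leq\frac12$. Complete $e_1=\hat z$ to an orthonormal basis, and let $\Theta$ be the set of the $2(N-1)$ unit vectors
$$
\sqrt{1-\varepsilon^2}\,e_1\pm\varepsilon e_j,\qquad j=2,\ldots,N.
$$
For every $\xi\in\Sp$,
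$$
\sum_{\theta\in\Theta}\langle\theta,\xi\rangle^2=2(N-1)(1-\varepsilon^2)\langle\xi,e_1\rangle^2+2\varepsilon^2\sum_{j=2}^N\langle\xi,e_j\rangle^2\geq\varepsilon^2.
$$
As $t\mapsto t^s$ is subadditive, $\sum_{\theta\in\Theta}|\langle\theta,\xi\rangle|^{2s}\geq\varepsilon^{2s}$. Integrating in $\xi$, we find $\theta\in\Theta$ such that
\begin{equation}\label{intensity}
\int_{\Sp}|\langle\theta,\xi\rangle|^{2s}\,d\nu(\xi)\geq\frac{r^{1/2}}{2N}.
\end{equation}

Next we estimate $\I_\theta\phi(z)$. Write $\phi=|\cdot|^\gamma-|\cdot|^\beta+E$. The remainder $E$ vanishes in $B_{r_0}$ and satisfies $0\leq E(x)\leq1+|x|^\beta$. Since $\beta<2s$ and $r\leq r_0/2$, we have $\I_\theta E(z)\leq C(s)$. Moreover $1-\langle\theta,\hat z\rangle^2=\varepsilon^2$ and $\beta-2s=-\frac34$. By Lemmas \ref{rep} and \ref{power},
\begin{equation}\label{negative}
\I_\theta\phi(z)\leq\gamma A_s\,r^{-1/2}-B\,r^{-3/4}+C(s)\leq-\frac B2\,r^{-3/4},
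\end{equation}
provided $r_1$ is small enough.

Let $S=I-2\,\theta\otimes\theta$. Then $\xi-S\xi=2\langle\theta,\xi\rangle\theta$, and \eqref{hom} gives
$$
\I_{\xi-S\xi}\,\phi(z)=2^{2s}|\langle\theta,\xi\rangle|^{2s}\,\I_\theta\phi(z).
$$
Now \eqref{keyineq} follows from \eqref{intensity} and \eqref{negative}, with $c_0=B/(4N)$.
\end{proof}

\section{H\"older estimates for $\I_k^\pm$ and $\JJ_k^\pm$}\label{secNL}

\subsection{The estimate for $s>\frac12$}

\begin{teo}\label{teoNL}
Let $s\in(\frac12,1)$ and let $\F$ be of the form \eqref{class}. If $|\F u|\leq\Lambda$ in $B_1$, then
\begin{equation}\label{estNL}
[u]_{2s-1,B_{1/2}}\leq C(N,s)\big(\|u\|_*+\Lambda\big).
\end{equation}
In particular, \eqref{estNL} holds for $\I_k^\pm$ and $\JJ_k^\pm$, for every $k$, and for $\I_1^-+\I_1^+$.
\end{teo}

We isolate the localization step, which will also serve for $s=1$. Fix $\zeta\in C^\infty(\R^N)$ with $0\leq\zeta\leq1$, $\zeta=0$ in $B_{1/2}$ and $\zeta=1$ outside $B_{3/4}$.

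\begin{lema}\label{doubling}
Let $s\in(\frac12,1]$ and let $D$ be $B_1$ or $\R^N$. Let $u:D\to\R$ be continuous in $B_1$, with $\osc_Du\leq1$. Given $\rho\in(0,r_1]$, set $L=1/\omega(\rho)\geq1$ and
$$
\Phi(x,y)=u(x)-u(y)-L\phi(x-y)-\zeta(x).
$$
Then either $[u]_{\gamma,B_{1/2}}\leq L$, or $\Phi$ attains its maximum over $D\times D$ at a point $(\bar x,\bar y)\in B_{7/8}\times B_{7/8}$ with $0<|\bar x-\bar y|<\rho$.
\end{lema}

\begin{proof}
If $\Phi\leq0$, the first alternative holds because $\phi(z)\leq|z|^\gamma$. On the other hand, $\Phi(x,y)>0$ forces $|x|<\frac34$ and $0<|x-y|<\rho\leq\frac18$. Since $\Phi$ is continuous in $\overline B_{7/8}\times\overline B_{7/8}$, a positive supremum is attained at such a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoNL}]
Replacing $u$ by $0$ outside $B_2$ changes $\I_\xi\varphi^u(x)$ by at most $C(s)\|u\|_*$, for every $x\in B_1$, $\xi\in\Sp$ and test function $\varphi$. After dividing by a multiple of $\|u\|_*+\Lambda$, we may thus assume
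$$
\osc_{\R^N}u\leq1,\qquad|\F u|\leq1\quad\text{in }B_1.
$$
It is enough to exclude the second alternative of Lemma \ref{doubling}, with $D=\R^N$, for some $\rho=\rho(N,s)$.

Suppose that it holds. Let $z=\bar x-\bar y$ and $0<\delta<|z|/4$. The functions
\begin{align*}
\varphi_1(x)&=u(\bar x)+L\big(\phi(x-\bar y)-\phi(z)\big)+\zeta(x)-\zeta(\bar x),\\
\varphi_2(y)&=u(\bar y)-L\big(\phi(\bar x-y)-\phi(z)\big)
\end{align*}
are smooth in $\overline B_\delta(\bar x)$ and $\overline B_\delta(\bar y)$ respectively. The first touches $u$ from above at $\bar x$, and the second touches $u$ from below at $\bar y$. Hence
\begin{equation}\label{visc}
\F\varphi_1^u(\bar x)-\F\varphi_2^u(\bar y)\geq-2.
\end{equation}

For $\xi,\eta\in\Sp$ put $P(\xi)=\I_\xi\varphi_1^u(\bar x)$ and $Q(\eta)=\I_\eta\varphi_2^u(\bar y)$. These are bounded Borel functions. Adding the two inequalities $\Phi(\bar x\pm\tau\xi,\bar y\pm\tau\eta)\leq\Phi(\bar x,\bar y)$, we obtain
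$$
\Delta(u,\bar x,\tau\xi)-\Delta(u,\bar y,\tau\eta)\leq L\,\Delta(\phi,z,\tau(\xi-\eta))+\Delta(\zeta,\bar x,\tau\xi).
$$
We integrate this against $C_s\tau^{-1-2s}$ over $\tau\geq\delta$. For $\tau<\delta$, the corresponding second differences of $\varphi_1$, $\varphi_2$, $L\phi$ and $\zeta$ are bounded in absolute value by $K\tau^2$, where $K$ depends on $L$ and $z$ but not on $\xi,\eta,\delta$. Their contribution is $O(\delta^{2-2s})$, and we fix $\delta$ so that it is at most $1$. We get
\begin{equation}\label{PQ}
P(\xi)-Q(\eta)\leq L\,\I_{\xi-\eta}\phi(z)+C_1\qquad\forall\xi,\eta\in\Sp,
\end{equation}
where $C_1=1+\sup_{\xi\in\Sp}\|\I_\xi\zeta\|_\infty$ depends only on $N$ and $s$.

Let $\nu$ be any probability measure on $\Sp$ and let $S$ be given by Proposition \ref{key}. We use \eqref{PQ} with the pairs $(\xi,S\xi)$ and $(S\xi,\xi)$, and integrate with respect to $\nu$. Since $L\geq1$ and $|z|<\rho$, setting $T=c_0\rho^{-1/4}-C_1$ we find
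$$
\int P\,d\nu\leq\int Q\,d(S_\#\nu)-T,\qquad\int P\,d(S_\#\nu)\leq\int Q\,d\nu-T.
$$
By the invariance of $\mathcal A$, the first inequality gives $\M^+_{\mathcal A}\varphi_1^u(\bar x)\leq\M^+_{\mathcal A}\varphi_2^u(\bar y)-T$. By the invariance of $\mathcal B$, the second gives $\M^-_{\mathcal B}\varphi_1^u(\bar x)\leq\M^-_{\mathcal B}\varphi_2^u(\bar y)-T$. In view of \eqref{visc} we conclude that $T\leq2$, which is false for $\rho=\rho(N,s)$ small.
\end{proof}

\subsection{Optimality of the exponent and failure for $s\leq\frac12$}
We state the examples for the maximal operators. Changing $u$ into $-u$ gives those for the minimal ones.

\begin{prop}\label{sharp}
Let $k<N$ and let $\F$ be $\I_k^+$ or $\JJ_k^+$.
\begin{itemize}
\item[(i)] If $s\in(\frac12,1)$, the equation $\F u=0$ in $B_1$ has a bounded solution $u\in C(\R^N)$ which equals $(1-|x_N|^{2s-1})/(2s-1)$ in $B_1$.
\item[(ii)] Let $s\in(0,\frac12]$ and let $m:(0,1)\to(0,+\infty)$ satisfy $m(0^+)=0$. Then $\F u=0$ in $B_1$ has a bounded solution $u\in C(\R^N)$ such that
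$$
\limsup_{x\to0}\frac{|u(x)-u(0)|}{m(|x|)}=+\infty.
$$
\end{itemize}
\end{prop}

\begin{proof}
Denote by $\I$ the operator \eqref{linear} on the real line, with $\xi=1$. Let $h$ be smooth and bounded, with $\I h\leq0$ in $(-1,1)$, and let $u(x)=h(x_N)$. In $B_1$ we have
$$
\I_\xi u(x)=|\xi_N|^{2s}\,\I h(x_N)\leq0,
$$
with equality if $\xi_N=0$. Since $k<N$, it follows that $\F u=0$ in $B_1$.

For $\varepsilon\in(0,1)$, the function $g_\varepsilon(t)=-\Gamma(\sqrt{t^2+\varepsilon^2})$ is the restriction of $-\Gamma(|\cdot|)$ to a line. By Lemma \ref{rep}, $\I g_\varepsilon\leq0$ in $\R$. Take $\chi\in C_c^\infty(-3,3)$ with $0\leq\chi\leq1$ and $\chi=1$ in $[-2,2]$, and set $h_\varepsilon=\chi g_\varepsilon-K(1-\chi)$. For $|t|<1$,
$$
\I h_\varepsilon(t)=\I g_\varepsilon(t)-C_s\int_{\R}\frac{(1-\chi(y))(K+g_\varepsilon(y))}{|t-y|^{1+2s}}\,dy.
$$
As $|g_\varepsilon(y)|\leq C(s)|y|^s$ for $|y|\geq2$, we can fix $K$, independent of $\varepsilon$, such that $\I h_\varepsilon\leq0$ in $(-1,1)$.

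(i). If $s>\frac12$, then $h_\varepsilon$ converges uniformly as $\varepsilon\to0$, and the limit equals $-\Gamma(|t|)$ in $[-2,2]$. We conclude by stability.

(ii). If $s\leq\frac12$, then $h_\varepsilon(0)\to+\infty$. For small $\varepsilon$, the function $v_\varepsilon=h_\varepsilon/h_\varepsilon(0)$ satisfies $|v_\varepsilon|\leq1=v_\varepsilon(0)$. Moreover $v_\varepsilon(t)\to0$ for each $t\neq0$. Choose $t_j\downarrow0$ with $m(t_j)\leq4^{-j}$, and then small $\varepsilon_j$ with $v_{\varepsilon_j}(t_j)\leq\frac12$. The series $v=\sum_{j\geq1}2^{-j}v_{\varepsilon_j}$ converges uniformly, and its partial sums are smooth supersolutions in $(-1,1)$. By stability $u(x)=v(x_N)$ is a solution, and
\[
v(0)-v(t_j)\geq2^{-j-1}\geq2^{j-1}m(t_j).\qedhere
\]
\end{proof}

\section{On the operators $\PP_k^\pm$ and other Hessian equations}\label{secL}

In this section $s=1$. We consider real functions $F$ of a symmetric matrix such that
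\begin{equation}\label{H1}
F(X+tI)=F(X)+t\qquad\forall t\in\R
\end{equation}
and, for some $\kappa>0$,
\begin{equation}\label{H2}
X\leq Y\quad\Longrightarrow\quad F(Y)-F(X)\geq\kappa\min\big\{\lambda_1(Y)-\lambda_1(X),\ \lambda_N(Y)-\lambda_N(X)\big\}.
\end{equation}
Such an $F$ is nondecreasing, and hence Lipschitz continuous by \eqref{H1}. Because of the minimum in \eqref{H2}, it is enough that $F$ be sensitive to one of the two extreme eigenvalues.

\begin{teo}\label{teoL}
Assume \eqref{H1} and \eqref{H2}, and let $\Lambda,b\geq0$. If $u\in C(B_1)$ is bounded and satisfies
$$
F(D^2u)\geq-\Lambda-b|Du|,\qquad F(D^2u)\leq\Lambda+b|Du|\qquad\text{in }B_1
$$
in the viscosity sense, then $u$ is Lipschitz continuous in $B_{1/2}$ and
\begin{equation}\label{estL}
\|Du\|_{L^\infty(B_{1/2})}\leq C(N,\kappa,b)\Big(\osc_{B_1}u+\Lambda\Big).
\end{equation}
\end{teo}

\begin{proof}
The assumptions on $F$ are preserved when $F$ is replaced by $F(K\,\cdot)/K$ with $K>0$. We may therefore suppose $\osc_{B_1}u\leq1$ and $\Lambda\leq1$. We exclude the second alternative of Lemma \ref{doubling}, with $D=B_1$, for some $\rho=\rho(N,\kappa,b)$.

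Suppose that it holds, and set $z=\bar x-\bar y$, $p=LD\phi(z)$ and $Z=LD^2\phi(z)$. Since $0\leq\omega'\leq1$ in $(0,r_0)$, we have $|p|\leq L$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} to $u-\zeta$ and $u$. For each $\iota>0$ it provides symmetric matrices $X,Y$ such that
$$
\big(p+D\zeta(\bar x),\,X+D^2\zeta(\bar x)\big)\in\overline J^{2,+}u(\bar x),\qquad(p,Y)\in\overline J^{2,-}u(\bar y),
$$
and
\begin{equation}\label{matrix}
\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle\leq\big\langle(Z+2\iota Z^2)(\xi-\eta),\xi-\eta\big\rangle\qquad\forall\xi,\eta\in\R^N.
\end{equation}
In particular $X\leq Y$. Let $T=\frac12c_0L\rho^{-1/4}$, and fix $\iota$ so that $8\iota\|Z\|^2\leq T$.

Given $\xi\in\Sp$, Proposition \ref{key} with $\nu=\delta_\xi$ provides a unit vector $\eta=S\xi$ such that $\langle Z(\xi-\eta),\xi-\eta\rangle\leq-2T$. By \eqref{matrix},
$$
\langle X\xi,\xi\rangle\leq\langle Y\eta,\eta\rangle-T,\qquad\langle X\eta,\eta\rangle\leq\langle Y\xi,\xi\rangle-T.
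$$
In the first inequality we take for $\xi$ an eigenvector of $X$ associated with $\lambda_N(X)$. In the second we take an eigenvector of $Y$ associated with $\lambda_1(Y)$. This gives
$$
\lambda_N(X)\leq\lambda_N(Y)-T,\qquad\lambda_1(X)\leq\lambda_1(Y)-T.
$$
Hence $F(X)\leq F(Y)-\kappa T$ by \eqref{H2}. Let $C_1=C_1(N)$ bound $|D\zeta|$ and $\|D^2\zeta\|$. The viscosity inequalities yield
$$
-1-b(L+C_1)\leq F\big(X+D^2\zeta(\bar x)\big)\leq F(X)+C_1\leq1+bL-\kappa T+C_1.
$$
Dividing by $L\geq1$, we get $\frac12\kappa c_0\rho^{-1/4}\leq(1+b)(2+C_1)$. This is false for $\rho=\rho(N,\kappa,b)$ small.
\end{proof}

\begin{cor}\label{corP}
Let $a_1,\ldots,a_N\geq0$ with $\sum_ia_i=1$. The bounded viscosity solutions of
$$
\sum_{i=1}^Na_i\lambda_i(D^2u)=f\quad\text{in }B_1
$$
satisfy an estimate $\|Du\|_{L^\infty(B_{1/2})}\leq C(\osc_{B_1}u+\|f\|_\infty)$ if and only if $a_1+a_N>0$. In this case $C=C(N,a_1+a_N)$. In particular, \eqref{intro} holds for $\PP_k^\pm$ and every $k$.
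\end{cor}

\begin{proof}
If $X\leq Y$, then $\lambda_i(X)\leq\lambda_i(Y)$ for all $i$. Thus \eqref{H2} holds with $\kappa=a_1+a_N$ when this number is positive. If $a_1=a_N=0$, all the functions $\sin(nx_N)$ are solutions with $f=0$.
\end{proof}

\begin{remark}
For $k<N$, every smooth concave function of $x_N$ solves $\PP_k^+(D^2u)=0$. By stability so does $-|x_N|$. Hence solutions need not be $C^1$.
\end{remark}

We turn to the equations of \cite{CNS}. Write $\lambda(X)=(\lambda_1(X),\ldots,\lambda_N(X))$ and $\one=(1,\ldots,1)$. Let $\mathcal C$ be an open convex cone, symmetric under permutations, with
$$
(0,+\infty)^N\subset\mathcal C\subset\Big\{\lambda\in\R^N:\ \sum_i\lambda_i>0\Big\}.
$$
Let $G:\overline{\mathcal C}\to[0,+\infty)$ be continuous, symmetric, concave and homogeneous of degree one, with $G(\one)=1$. A continuous function $u$ is an \emph{admissible viscosity solution} of $G(\lambda(D^2u))=f$ if, at the point of contact:
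\begin{itemize}
\item every $C^2$ function $\varphi$ touching $u$ from above satisfies $\lambda(D^2\varphi)\in\overline{\mathcal C}$ and $G(\lambda(D^2\varphi))\geq f$;
\item every $C^2$ function $\varphi$ touching $u$ from below with $\lambda(D^2\varphi)\in\mathcal C$ satisfies $G(\lambda(D^2\varphi))\leq f$.
\end{itemize}

\begin{cor}\label{corH}
Every bounded admissible viscosity solution of $G(\lambda(D^2u))=f$ in $B_1$ satisfies \eqref{intro}, with a constant depending only on $N$.
\end{cor}

\begin{proof}
Let $g(\lambda)=\max\{t\in\R:\lambda-t\one\in\overline{\mathcal C}\}$, so that $\min_i\lambda_i\leq g(\lambda)\leq\frac1N\sum_i\lambda_i$. This function is concave, symmetric and nondecreasing in each variable, and $g(\lambda+t\one)=g(\lambda)+t$. By Lemma \ref{concave}, $F(X)=g(\lambda(X))$ satisfies \eqref{H1} and \eqref{H2} with $\kappa=1/N$.

Admissibility gives $F(D^2u)\geq0$. If $t=g(\lambda)>0$, then $\lambda\in\overline{\mathcal C}+t\one\subset\mathcal C$, and the superadditivity of $G$ gives $G(\lambda)\geq G(\lambda-t\one)+t\geq t$. Hence $F(D^2u)\leq\sup f$ in the viscosity sense, and Theorem \ref{teoL} applies with $b=0$.
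\end{proof}

\section{Liouville theorem, Dirichlet problem and principal eigenfunctions}\label{secapp}

In this section $s\in(\frac12,1]$. For $s=1$, the operators $\M^+_{\mathcal A}$ and $\M^-_{\mathcal B}$ are respectively convex and concave symmetric functions of the eigenvalues of the Hessian. By Lemma \ref{concave} and Theorem \ref{teoL}, the estimate \eqref{estNL} therefore holds for all operators \eqref{class} when $s=1$ as well.

\subsection{Entire solutions}

\begin{teo}
Let $\F$ be of the form \eqref{class} and let $u\in C(\R^N)$ solve $\F u=0$ in $\R^N$. If $u(x)=o(|x|^{2s-1})$ as $|x|\to+\infty$, then $u$ is constant.
\end{teo}

\begin{proof}
The functions $u_R(x)=R^{-\gamma}u(Rx)$ solve the same equation. Since $0<\gamma\leq s$, we have $\|u_R\|_*\to0$ as $R\to+\infty$. By \eqref{estNL}, $[u]_{\gamma,B_{R/2}}=[u_R]_{\gamma,B_{1/2}}\to0$.
\end{proof}

The growth condition is sharp for $\PP_k^+$, $\I_k^+$ and $\JJ_k^+$ with $k<N$. Indeed $-\Gamma\big(\sqrt{1+x_N^2}\,\big)$ is an entire solution, by Lemma \ref{rep} and the first step in the proof of Proposition \ref{sharp}.

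\subsection{Regularity up to the boundary}

\begin{teo}\label{global}
Let $\F$ be of the form \eqref{class} and let $\Omega$ be uniformly convex with radius $R$. If $u\in C(\R^N)$ vanishes outside $\Omega$ and $|\F u|\leq\Lambda$ in $\Omega$, then
$$
\|u\|_\infty+[u]_{2s-1,\R^N}\leq C(N,s,R)\,\Lambda.
$$
\end{teo}

\begin{proof}
Since $d\leq R$ and $\gamma\leq s$, Lemma \ref{barrier} gives $|u|\leq C\Lambda d^\gamma$. Let $x,y\in\R^N$. If $|x-y|\geq d(x)/2$, then $d(x)$ and $d(y)$ are at most $3|x-y|$. Hence $|u(x)|+|u(y)|\leq C\Lambda|x-y|^\gamma$.

If $|x-y|<d(x)/2$, put $r=d(x)$ and $v(z)=r^{-\gamma}u(x+rz)$. Then $|v(z)|\leq C\Lambda(1+|z|)^\gamma$ in $\R^N$, and $|\F v|\leq r\Lambda\leq R\Lambda$ in $B_1$. By \eqref{estNL}, $[v]_{\gamma,B_{1/2}}\leq C\Lambda$, so again $|u(x)-u(y)|\leq C\Lambda|x-y|^\gamma$.
\end{proof}

\begin{remark}
The equations in \cite{BGI} have the form $\PP_k^\pm(D^2u)+H(x,Du)=f$, with $|H(x,p)|\leq b|p|$. If $bR<k$, the global Lipschitz estimate holds for them too, with a constant depending also on $b$. Indeed $w=R^2-|x-y|^2$ satisfies $\PP_k^\pm(D^2w)+b|Dw|\leq-2(k-bR)$ in $B_R(y)$, so Lemma \ref{barrier} remains valid, and Theorem \ref{teoL} allows first order terms.
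\end{remark}

\subsection{The principal eigenfunction}
Let $\F$ be $\PP_k^+$ or $\I_k^+$. In the spirit of \cite{BGI,BGSc}, the principal eigenvalue $\mu_k^+(\Omega)$ is the supremum of the numbers $\mu$ for which there is a bounded $w\geq0$ in $\R^N$, positive and lower semicontinuous in $\Omega$, such that $\F w+\mu w\leq0$ in $\Omega$.

\begin{teo}\label{eigen}
Let $\Omega$ be uniformly convex and $1\leq k\leq N$. Let $\F=\PP_k^+$ and $s=1$, or $\F=\I_k^+$ and $s\in(\frac12,1)$. Then $0<\mu_k^+(\Omega)<+\infty$, and there is $\psi\in C^{0,2s-1}(\R^N)$ such that
$$
\F\psi+\mu_k^+(\Omega)\,\psi=0\ \text{ and }\ \psi>0\quad\text{in }\Omega,\qquad\psi=0\quad\text{in }\R^N\setminus\Omega.
$$
\end{teo}

\begin{proof}
Theorem \ref{global} provides the compactness needed for the usual Krein-Rutman argument, which we carry out.

\smallskip\noindent
\textbf{1. The solution operator.} For $0\leq g\in C(\overline\Omega)$, let $\mathcal Tg$ be the solution of $\F u=-g$ in $\Omega$ which vanishes outside $\Omega$. By (D1) and (D2), $\mathcal T$ is well defined, order preserving and positively homogeneous, and $\mathcal Tg\geq0$. By Theorem \ref{global} it maps bounded sets to relatively compact sets of $C(\overline\Omega)$. By stability and uniqueness it is then continuous.

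We claim that $\mathcal Tg>0$ in $\Omega$ if $g\not\equiv0$. The function $u=\mathcal Tg$ is not identically zero and satisfies $\F u\leq0$. If $s=1$, then $u$ is superharmonic, because $\PP_k^+(X)\geq\frac kN\operatorname{tr}X$, and the claim follows. If $s<1$ and $u(x)=0$ for some $x\in\Omega$, we test with the zero function in $B_\delta(x)$. Every direction belongs to some frame and $u\geq0$, so $u$ vanishes outside $B_\delta(x)$ on every line through $x$. As $\delta$ is arbitrary, $u\equiv0$, a contradiction.

Fix $0\leq g_0\in C_c(\Omega)$ with $g_0\not\equiv0$. By the claim, $\mathcal Tg_0\geq cg_0$ for some $c>0$.

\smallskip\noindent
\textbf{2. A positive eigenfunction.} For $\varepsilon\in(0,1)$, consider the map
$$
v\mapsto\frac{\mathcal T(v+\varepsilon g_0)}{\|\mathcal T(v+\varepsilon g_0)\|_\infty}
$$
of $\{v\in C(\overline\Omega):0\leq v\leq1\}$ into itself. The denominator is at least $\varepsilon\|\mathcal Tg_0\|_\infty$, so the map is continuous and compact. Schauder's theorem gives $v_\varepsilon$ and $\mu_\varepsilon>0$ with
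$$
v_\varepsilon=\mu_\varepsilon\mathcal T(v_\varepsilon+\varepsilon g_0),\qquad\|v_\varepsilon\|_\infty=1.
$$
Let $t\geq0$ be the largest number such that $v_\varepsilon\geq tg_0$. Then $v_\varepsilon\geq c\mu_\varepsilon(t+\varepsilon)g_0$, whence $\mu_\varepsilon\leq1/c$. Along a sequence $\varepsilon\to0$ we obtain $\mu_\varepsilon\to\mu$ and $v_\varepsilon\to\psi$ uniformly, with $\psi=\mu\mathcal T\psi$ and $\|\psi\|_\infty=1$. Thus $\mu>0$ and $\psi>0$ in $\Omega$. Extended by zero, $\psi$ belongs to $C^{0,2s-1}(\R^N)$.

\smallskip\noindent
\textbf{3. Identification of the eigenvalue.} By definition $\mu\leq\mu_k^+(\Omega)$. Suppose that some $\mu'>\mu$ admits a function $w$ as in the definition of $\mu_k^+(\Omega)$. We may assume $0\in\Omega$. Choose $t\in(0,1)$ such that $\mu_t:=\mu t^{-2s}<\mu'$. The function $\psi_t(x)=\psi(x/t)$ solves $\F\psi_t=-\mu_t\psi_t$ in $t\Omega$, whose closure is contained in $\Omega$. Hence $K=\sup_{t\Omega}\psi_t/w$ is positive and finite. In $t\Omega$ we have
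$$
\F\Big(\frac{\mu_t}{\mu'}Kw\Big)\leq-\mu_tKw\leq-\mu_t\psi_t.
$$
By (D2), $\psi_t\leq\frac{\mu_t}{\mu'}Kw$, which contradicts the definition of $K$. Therefore $\mu=\mu_k^+(\Omega)$.
\end{proof}

\section{Appendix}

We check that concave and convex symmetric functions of the eigenvalues satisfy the assumptions of Section \ref{secL}. The proof rests on the well known fact that a concave symmetric function gives the largest weight to its smallest argument.

\begin{lema}\label{concave}
Let $g:\R^N\to\R$ be symmetric and nondecreasing in each variable, with $g(\lambda+t\one)=g(\lambda)+t$ for all $t\in\R$. If $g$ is concave or convex, then $F(X)=g(\lambda(X))$ satisfies \eqref{H1} and \eqref{H2} with $\kappa=1/N$.
\end{lema}

\begin{proof}
Only \eqref{H2} needs a proof. Let $g$ be concave and $X\leq Y$. Take an affine function $\ell(\lambda)=c+\langle w,\lambda\rangle$ with $\ell\geq g$ and equality at $\lambda(Y)$. The assumptions on $g$ imply $w_i\geq0$ and $\sum_iw_i=1$.

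Let $w^*$ be the nonincreasing rearrangement of $w$, and $\ell^*(\lambda)=c+\langle w^*,\lambda\rangle$. By symmetry, $\ell^*\geq g$. The entries of $\lambda(Y)$ are nondecreasing, so the rearrangement inequality gives $\ell^*(\lambda(Y))\leq\ell(\lambda(Y))$. Thus $\ell^*$ also touches $g$ at $\lambda(Y)$. Since $w_1^*\geq1/N$ and $\lambda_i(X)\leq\lambda_i(Y)$ for all $i$,
$$
F(Y)-F(X)\geq\sum_{i=1}^Nw_i^*\big(\lambda_i(Y)-\lambda_i(X)\big)\geq\frac1N\big(\lambda_1(Y)-\lambda_1(X)\big).
$$
If $g$ is convex, we apply this to $-g(-\,\cdot)$ and to $-Y\leq-X$. We obtain $F(Y)-F(X)\geq\frac1N(\lambda_N(Y)-\lambda_N(X))$.
\end{proof}

\end{document}
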